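\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\sign}{\operatorname{sign}}

\title{On the quasimodes of the Bloch-Torrey operator in two dimensions: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Grebenkov and Helffer on boundary
quasimodes, to all orders in $h$, for the operator $-h^2\Delta+iV$ in a planar
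domain. The quasimodes are assembled from Hermite functions and derivatives of
Airy functions, on which the model operator acts explicitly. One dimension
count handles the Dirichlet, Neumann, Robin and transmission conditions
together, and one inductive step gives every order. No resolvent, adjoint
problem or parity lemma is needed. As an illustration, the four-term expansion
for a disk is recovered without computing any integral.
\end{abstract}

\noindent{\bf Keywords}: Bloch-Torrey operator, quasimodes, complex Airy
operator, transmission condition, semi-classical analysis

\noindent{\bf AMS}: 35P20, 47A75, 81Q12, 81Q20

\section{Introduction}

In \cite{GH}, D.~S. Grebenkov and B. Helffer constructed approximate
eigenvalues, as $h\to0$, for
\[
\A_h=-h^2\Delta+iV(x),
\]
where $V$ is a smooth real potential on a planar open set $\Omega$ with smooth
boundary. The choice $V(x)=x_1$ gives the Bloch-Torrey operator of diffusion
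magnetic resonance. The purpose of this article is to prove their main theorem
by elementary means.

The set $\Omega$ may be bounded or not. Its outward normal is denoted by $\nu$.
Four realizations $\A_h^\#$ are considered:
\begin{itemize}
\item Dirichlet ($\#=D$): $u=0$ on $\partial\Omega$;
\item Neumann ($\#=N$): $\partial_\nu u=0$ on $\partial\Omega$;
\item Robin ($\#=R$): $h^2\partial_\nu u=-\mathcal K u$ on $\partial\Omega$;
\item transmission ($\#=T$): a smooth curve divides $\Omega$ into $\Omega_-$
and $\Omega_+$, the state is a pair $(u_-,u_+)$, and on this curve
\[
h^2\partial_\nu u_-=h^2\partial_\nu u_+=\mathcal K(u_+-u_-),
\]
with $\nu$ now pointing out of $\Omega_-$.
\end{itemize}
We write $\Gamma$ for the curve which carries the condition. The realizations
are defined by quadratic forms in \cite[Sec.~2]{GH}, under a growth condition
on $V$ if $\Omega$ is unbounded. We use only one property of them, immediate
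from Green's formula. A function supported near a point of $\Gamma$, smooth up
to $\Gamma$ (from each side if $\#=T$) and satisfying the condition $\#$, lies
in the domain of $\A_h^\#$.

Given $x^0\in\Gamma$, let $s$ be the arc length on $\Gamma$ measured from
$x^0$. Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega$ (in
$\Omega_+$ if $\#=T$). Set
\[
v_{01}=\partial_\rho V(0,0),\qquad v_{20}=\tfrac12\,\partial_s^2V(0,0).
\]
For $\#\in\{D,N,R\}$ put $\R^\#=\R_+$ and $d=1$. For $\#=T$ put
$\R^\#=\R_-\cup\R_+$, with the origin removed, and $d=2$. For $\kappa\ge0$, the
one-dimensional boundary operators $B=B^\#$, with values in $\C^d$, are
\begin{gather*}
B^Df=f(0),\qquad B^Nf=f'(0),\qquad B^Rf=f'(0)-\kappa f(0),\\
B^Tf=\bigl(f_+'(0)-f_-'(0),\ f_+'(0)-\kappa(f_+(0)-f_-(0))\bigr).
\end{gather*}
They define the complex Airy operator
\[
\mathcal L_0^\#=-\frac{d^2}{d\tau^2}+iv_{01}\tau,\qquad
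D(\mathcal L_0^\#)=\{f\in H^2(\R^\#):\ \tau f\in L^2,\ Bf=0\}.
\]
An eigenvalue is called simple if its generalized eigenspace has dimension one.
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GH}}]\label{th:main}
Let $\#\in\{D,N,R,T\}$, $V\in C^\infty(\overline\Omega;\R)$ and $x^0\in\Gamma$,
with
\[
\nabla V(x^0)\ne0,\qquad \nabla V(x^0)\wedge\nu(x^0)=0,\qquad v_{20}\neq0 .
\]
If $\#\in\{R,T\}$, let $\mathcal K=h^{4/3}\kappa$ with $\kappa\geq0$ fixed. Let
$\lambda_0$ be any simple eigenvalue of $\mathcal L_0^\#$, let $k\ge0$ be any
integer, and set
\[
\lambda_2=(2k+1)\gamma,\qquad
\gamma=|v_{20}|^{1/2}\exp\Bigl(\frac{i\pi}4\sign v_{20}\Bigr).
\]
Then there are complex numbers $\lambda_{2j}$ $(j\ge2)$ and, for small $h>0$, a
pair $(\lambda_h,u_h)\in\C\times D(\A_h^\#)$ such that
\begin{gather}
\lambda_h\sim iV(x^0)+h^{2/3}\sum_{j\ge0}\lambda_{2j}\,h^{j/3},\label{eq:exp}\\
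\|(\A_h^\#-\lambda_h)u_h\|_{L^2}=\mathcal O(h^\infty),\qquad
\|u_h\|_{L^2}=1.\label{eq:qm}
\end{gather}
\end{theorem}

\begin{remark}[Normalization]
The dilation $x=|v_{01}|^{1/3}\tau$, followed by complex conjugation if
$v_{01}<0$, turns $\mathcal L_0^\#$ into $|v_{01}|^{2/3}(-d^2/dx^2+ix)$ with
parameter $\kappa|v_{01}|^{-1/3}$, and it preserves simplicity. The eigenvalues
of $-d^2/dy^2+iy^2$ are $(2k+1)e^{i\pi/4}$ \cite{Dav}. Thus all the pairs of
model eigenvalues in \cite{GH} are covered. That paper writes
\[
\lambda_0=\mu_0|v_{01}|^{2/3}e^{\frac{i\pi}3\sign v_{01}},\qquad
\lambda_2=\mu_2|v_{20}|^{1/2}e^{\frac{i\pi}4\sign v_{20}}.
\]
Here $\mu_0$ and $\mu_2$ must be read, as in \cite[Sec.~5]{GH}, with the phases
already removed: $\mu_2=2k+1$ and, for instance, $-\mu_0$ is a zero of $\Ai$
when $\#=D$. Counting the phase twice would give $\operatorname{Re}\lambda_0<0$
for $\#=D$ and $v_{01}>0$, which is impossible since
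$\operatorname{Re}\langle\A_h^Du,u\rangle\ge0$. Our sign convention for
$v_{01}$ is also the one used in the proof and in the examples of \cite{GH}.
\end{remark}

The proof rests on two observations. First, the Airy operator acts on the
successive derivatives of an Airy function by lowering the order of
differentiation. The normal equation is therefore solved by inspection, and the
boundary condition becomes a linear problem in dimension $d+1$. Second, the
error can be measured by an order which counts powers of $h^{1/6}$, although
only powers of $h^{1/3}$ are ever introduced. Inverting the model operator costs
at most six units of order, and everything outside the model gains at least
seven.

Sec.~\ref{sec:former} discusses earlier work. Sec.~\ref{sec:prelim} contains the
two one-dimensional computations and the definition of the order. The theorem is
proved in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:disk} treats the disk.

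\section{Former results}\label{sec:former}

\subsection{Semi-classical results}

De Swiet and Sen \cite{dSS} found three terms of \eqref{eq:exp} for the Neumann
problem in a disk. For the Dirichlet problem, Almog and Henry \cite{AlHe}
obtained a complete expansion in dimension one and, under a sign condition, a
true eigenvalue with three terms in dimension two. Almog, Grebenkov and Helffer
\cite{AGH} determined the left margin of the spectrum for all four conditions.
H\'erau, Krej\v{c}i\v{r}\'ik and Raymond \cite{HKR} obtained Dirichlet
eigenvalue asymptotics for linear potentials by complex scaling.
Theorem~\ref{th:main} concerns approximate eigenvalues only, and we make no
claim about the spectrum. The operators $\mathcal L_0^\#$, and the simplicity of
their eigenvalues, are studied in \cite{GHH,AGH}.

\subsection{Former constructions}

The only proof of Theorem~\ref{th:main} in full generality that we know is that
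of \cite[Secs.~4--5]{GH}; the WKB construction in Sec.~7 of that paper is
limited to the lowest tangential mode. The proof expands the operator in powers
of $h^{1/6}$ and solves the resulting equations by the Fredholm alternative for
two non-selfadjoint operators, within Schwartz spaces. At each step part of the
solution stays free and is fixed two steps later. A parity lemma removes the odd
powers from the eigenvalue, and Borel summation and truncation follow. The first
orders are written out, with a reference to \cite{HK} for the continuation.

We keep the model operator and the two length scales of \cite{dSS,AlHe,GH}.
Several other ingredients are classical. Correctors of the form
$P\Ai+Q\Ai'$, with polynomials $P,Q$, belong to the theory of turning points
\cite[Ch.~11]{Olv} and of whispering gallery modes \cite{BB,BDM}. The space $E$
below is this class, described through derivatives. Identity \eqref{eq:lower}
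reflects the familiar fact that the Airy operator is of first order in the
Fourier variable. Improving a quasimode by removing the leading part of its
remainder is a standard scheme, presented systematically by Grieser \cite{Gri}.

What we add is the dimension count of Lemma~\ref{lem:airy} and the spaces of
Sec.~\ref{sec:order}. The first replaces the Fredholm theory and the
case-by-case discussion of the boundary conditions. The second absorb the Taylor
remainders and the cut-off errors, and make the parity lemma unnecessary. The
only outside result used in the proof is the following classical one
\cite[Ch.~11]{Olv}: as $z\to\infty$ in a closed subsector of $|\arg z|<\pi/3$,
the function $\Ai$ and all its derivatives decay exponentially, while $\Bi$
grows exponentially.

\section{Preliminaries to the construction}\label{sec:prelim}

\subsection{Local coordinates}

Fix $\delta>0$ so small that $(s,\rho)$ are coordinates near $x^0$ on
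$Q=[-\delta,\delta]\times[0,\delta]$, or on $Q=[-\delta,\delta]^2$ if $\#=T$. In
the latter case derivatives are taken separately on each side of $\rho=0$. The
letters $b,b_1,b_2,\dots$ denote functions in $C^\infty(Q)$ which do not depend
on $h$. With $\mathfrak c$ the curvature of $\Gamma$ and
$a=1-\mathfrak c(s)\rho$, we have $dx=a\,ds\,d\rho$ and
\[
\A_h=-h^2a^{-1}\partial_s\,a^{-1}\partial_s
-h^2a^{-1}\partial_\rho\,a\,\partial_\rho+iV .
\]
The hypotheses give $\partial_sV(0,0)=0$ and $v_{01}\ne0$. Since $1-a^{-2}$
vanishes at $\rho=0$, Taylor's formula yields $\A_h=iV(x^0)+\M_h+\mathcal R_h$,
where
\begin{align}
\M_h&=(-h^2\partial_\rho^2+iv_{01}\rho)+(-h^2\partial_s^2+iv_{20}s^2),\notag\\
\mathcal R_h&=b_1s\rho+b_2\rho^2+b_3s^3+b_4\,\rho(h\partial_s)^2
+b_5\,h(h\partial_s)+b_6\,h(h\partial_\rho).\label{eq:R}
\end{align}
We also fix $\chi(s,\rho)=\chi_0(s)\chi_0(\rho)$, where
$\chi_0\in C_0^\infty(-\delta,\delta)$ equals $1$ near $0$.

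\subsection{The normal variable}

Let $\psi$ be an eigenfunction of $\mathcal L_0^\#$ for $\lambda_0$. Let
\[
L=-\partial_\tau^2+iv_{01}\tau-\lambda_0
\]
act on functions on $\R^\#$, \emph{with no condition at $0$}, and let $N$ be
its kernel in $L^2(\R^\#)$. The substitution
$z=\beta(\tau-\lambda_0/(iv_{01}))$, with $\beta^3=iv_{01}$, turns $Lf=0$ into
Airy's equation. On $\R_\pm$ we can choose $\beta$ with
$|\arg(\pm\beta)|=\pi/6$. Hence each half-line carries exactly one $L^2$
solution up to a factor, namely $\Ai(z)$. So $\dim N=d$, and
\[
E=N+\partial_\tau N+\partial_\tau^2N+\cdots\qquad\text{(finite sums)}
\]
consists of rapidly decreasing functions, smooth up to $0$ on each half-line.

\begin{lemma}\label{lem:airy}
The space $E$ is stable under $\partial_\tau$, $L$ and multiplication by $\tau$.
Every $f\in E$ can be written as
\[
f=Lw+c\,\psi,\qquad\text{with }w\in E,\quad Bw=0,\quad c\in\C .
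\]
\end{lemma}

\begin{proof}
Differentiating $Lg=0$ gives
\begin{equation}\label{eq:lower}
Lg^{(n)}=-iv_{01}\,n\,g^{(n-1)}\qquad(g\in N,\ n\ge1).
\end{equation}
Therefore $LE=E$, and $iv_{01}\tau=L+\partial_\tau^2+\lambda_0$ preserves $E$.

Let $F=N+\C\psi'$. As $L\psi'=-iv_{01}\psi\neq0$, we have $\dim F=d+1$ and
$LF=\C\psi$. If $g\in F$ and $Bg=0$, then
$g\in\ker(\mathcal L_0^\#-\lambda_0)^2$, which equals $\C\psi$ by simplicity.
The map $B:F\to\C^d$ thus has a kernel of dimension one, so it is onto.

Given $f\in E$, choose $w_0\in E$ with $Lw_0=f$, and then $g\in F$ with
$Bg=Bw_0$. The function $w=w_0-g$ satisfies $Bw=0$ and $f-Lw=Lg\in\C\psi$.
\end{proof}

\subsection{The tangential variable}

Note that $\gamma^2=iv_{20}$ and $\operatorname{Re}\gamma>0$. Put
$Z_\pm=\gamma s\mp h\partial_s$ and define the Hermite functions
\[
\phi_m=h^{-\frac k2-\frac7{12}}\,Z_+^m\,e^{-\gamma s^2/(2h)}\qquad(m\geq0),
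\]
the prefactor being a normalization. We have $Z_-\phi_0=0$,
$[Z_-,Z_+]=2\gamma h$ and $Z_+Z_-+\gamma h=-h^2\partial_s^2+iv_{20}s^2$. It
follows, with $\phi_{-1}=0$, that
\begin{gather}
Z_+\phi_m=\phi_{m+1},\qquad Z_-\phi_m=2\gamma hm\,\phi_{m-1},\label{eq:ladder}\\
(-h^2\partial_s^2+iv_{20}s^2)\phi_m=(2m+1)\gamma h\,\phi_m .\label{eq:osc}
\end{gather}
Moreover $\phi_m(s)=h^{\frac{m-k}2-\frac7{12}}\Phi_m(h^{-1/2}s)$, where
$\Phi_m(\sigma)$ is $e^{-\gamma\sigma^2/2}$ times a polynomial of degree $m$
independent of $h$.

\subsection{The order}\label{sec:order}

For $j\in\mathbb Z$, $m\ge0$ and $f\in E$, we call
\[
e(j,m,f)=h^{j/3}\,\phi_m(s)\,f(h^{-2/3}\rho)
\]
an \emph{elementary function of order} $2j+3(m-k)$. If this order is $p$, its
norm in $L^2(\R\times\R^\#)$ is $h^{p/6}\|\Phi_m\|\,\|f\|$. We introduce two
decreasing sequences of vector spaces of $h$-dependent functions on $Q$:
\begin{itemize}
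\item $\E_p$ is spanned by the products $b\,e$, with $b\in C^\infty(Q)$ and $e$
elementary of order at least $p$;
\item $\D_p\subset\E_p$ is spanned by the products $\chi\,e(j,m,f)$ of order at
least $p$ for which $Bf=0$.
\end{itemize}
Each element of $\E_p$ is $\mathcal O(h^{p/6})$ in $L^2(Q)$. Each element of
$\D_p$, extended by zero, lies in $D(\A_h^\#)$. Indeed, $\chi$ does not depend
on $\rho$ near $\rho=0$, and $h^2\partial_\rho=h^{4/3}\partial_\tau$ for
$\tau=h^{-2/3}\rho$. As $\mathcal K=h^{4/3}\kappa$, the condition $\#$ then
follows from $Bf=0$.

Finally, set $z_*=iV(x^0)+h^{2/3}\lambda_0+h\lambda_2$. We call $z$
\emph{admissible} if $z-z_*$ is $h^{4/3}$ times a polynomial in $h^{1/3}$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(i)] The operators $h^{1/3}$, $h\partial_\rho$, $s$, $h\partial_s$, $\rho$
map $\E_p$ into $\E_{p+q}$ with $q=2,2,3,3,4$, respectively.
\item[(ii)] Modulo $\E_{p+1}$, every element of $\E_p$ is a finite sum of
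products $\chi e$ with $e$ elementary of order $p$.
\item[(iii)] If $z$ is admissible and $e=e(j,m,f)$ has order $p$, then, modulo
$\E_{p+7}$,
\begin{equation}\label{eq:key}
(\A_h-z)(\chi e)\equiv\chi\,e(j+2,m,Lf)+2\gamma(m-k)\,\chi\,e(j+3,m,f).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $h\partial_\rho=h^{1/3}\partial_\tau$ and $\rho=h^{2/3}\tau$, and
$E$ is stable under $\partial_\tau$ and $\tau$. By \eqref{eq:ladder}, $s\phi_m$
and $h\partial_s\phi_m$ are linear combinations of $\phi_{m+1}$ and
$h\phi_{m-1}$, and both raise the order by $3$. A derivative falling on the
coefficient $b$ leaves a factor $h$, which raises the order by $6$.

(ii) Write $b=b(0,0)\chi+s\,b'+\rho\,b''$ with $b',b''\in C^\infty(Q)$, and
apply (i).

(iii) By \eqref{eq:osc}, the right-hand side of \eqref{eq:key} is exactly
$\chi\,(iV(x^0)+\M_h-z_*)e$. The difference of the two sides is therefore
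\[
\mathcal R_h(\chi e)+[\M_h,\chi]e-(z-z_*)\chi e .
\]
By (i), the six terms of \eqref{eq:R} raise the order by $7,8,9,10,9,8$. The
three terms of
\[
[\M_h,\chi]=-2h(\partial_\rho\chi)\,h\partial_\rho
-2h(\partial_s\chi)\,h\partial_s-h^2(\partial_s^2\chi+\partial_\rho^2\chi)
\]
raise it by $8,9,12$, and $z-z_*$ raises it by at least $8$.
\end{proof}

\section{The construction. Proof of the main theorem}\label{sec:proof}

\subsection{The inductive step}

We start from $z_7=z_*$ and $u_7=\chi\,e(0,k,\psi)\in\D_0$.

\begin{proposition}\label{prop:step}
For $p\ge7$ there are constants $c_p\in\C$, equal to $0$ when $p$ is odd, and
functions $y_p\in\D_{p-6}$, such that the sequences defined by
\[
z_{p+1}=z_p+c_ph^{p/6},\qquad u_{p+1}=u_p-y_p
\]
satisfy $(\A_h-z_p)u_p\in\E_p$ for all $p\geq7$.
\end{proposition}

\begin{proof}
For $p=7$ the conclusion is \eqref{eq:key} with $m=k$ and $L\psi=0$. Suppose
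that $(z_p,u_p)$ has been constructed. Then $z_p$ is admissible and
$u_p-u_7\in\D_1$. Put $P=\A_h-z_p$, and let $\equiv$ denote equality modulo
$\E_{p+1}$.

By Lemma~\ref{lem:order}(ii) and Lemma~\ref{lem:airy}, $Pu_p$ is congruent to a
linear combination of terms of order $p$ of the following three kinds.
\begin{enumerate}
\item[(a)] $\chi\,e(j,m,Lw)$ with $Bw=0$. Apply \eqref{eq:key} to
$e(j-2,m,w)$, which has order $p-4$. The second term on the right has order
$p+2$ and the error lies in $\E_{p+3}$, so
\[
\chi\,e(j,m,Lw)\equiv P\bigl(\chi\,e(j-2,m,w)\bigr).
\]
\item[(b)] $\chi\,e(j,m,\psi)$ with $m\ne k$. Apply \eqref{eq:key} to
$e(j-3,m,\psi)$, which has order $p-6$. The first term on the right vanishes and
the error lies in $\E_{p+1}$, so
\[
\chi\,e(j,m,\psi)\equiv\frac1{2\gamma(m-k)}\,P\bigl(\chi\,e(j-3,m,\psi)\bigr).
\]
\item[(c)] $\chi\,e(j,k,\psi)$. Here $p=2j$, so this kind occurs only for even
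$p$, and
\[
\chi\,e(j,k,\psi)=h^{p/6}u_7\equiv h^{p/6}u_p .
\]
\end{enumerate}
Adding up, we find $y_p\in\D_{p-6}$ and $c_p\in\C$, with $c_p=0$ for odd $p$,
such that $Pu_p\equiv Py_p+c_ph^{p/6}u_p$. Consequently
\[
(P-c_ph^{p/6})(u_p-y_p)\equiv c_ph^{p/6}y_p\in\E_{2p-6}\subset\E_{p+1},
\]
because $p\ge7$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

Put $\lambda_{2j}=c_{2j+4}$ for $j\ge2$, so that the $z_p$ are the partial sums
of the series in \eqref{eq:exp}. By rescaling and dominated convergence,
$\|u_7\|\to\|\Phi_k\|\,\|\psi\|>0$ as $h\to0$. Each $\|u_p\|$ has the same
limit, since $u_p-u_7\in\E_1$. By Proposition~\ref{prop:step} we can therefore
choose $2^{-6}\geq h_7>h_8>\cdots\to0$ such that, for $0<h\le h_p$,
\[
u_p\ne0,\qquad\|(\A_h-z_p)u_p\|\le h^{(p-1)/6}\|u_p\|,\qquad
|c_p|\,h^{1/6}\le1 .
\]
For $h_{p+1}<h\le h_p$ define $\lambda_h=z_p$ and
$u_h=u_p/\|u_p\|\in D(\A_h^\#)$. Fix $q\ge7$. If $h\le h_q$, the corresponding
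index $p$ is at least $q$, and hence
\[
\|(\A_h^\#-\lambda_h)u_h\|\le h^{(q-1)/6},\qquad
|\lambda_h-z_q|\le\sum_{r=q}^{p-1}h^{(r-1)/6}\le2h^{(q-1)/6}.
\]
Since $q$ is arbitrary, \eqref{eq:exp} and \eqref{eq:qm} follow. \qed

\section{Example: the disk}\label{sec:disk}

This section is not needed for the theorem; it shows the induction at work. Let
$\Omega$ be the disk of radius $R_0$ centered at the origin, and take
$V(x)=x_1$, $x^0=(R_0,0)$ and the Robin condition (Neumann if $\kappa=0$). Then
\[
V=(R_0-\rho)\cos(s/R_0),\quad a=1-\rho/R_0,\quad v_{01}=-1,\quad
v_{20}=-\frac1{2R_0}.
\]
In \eqref{eq:R} we may take $b_1(0,0)=b_2(0,0)=0$, and $b_6(0,0)=1/R_0$. As
$\partial_\rho\chi$ vanishes at the origin, we get
\[
(\A_h-z_7)u_7\equiv R_0^{-1}\,\chi\,e(4,k,\psi')\quad\text{modulo }\E_9 .
\]
There is nothing to correct at $p=7$. At $p=8$ we obtain $\lambda_4=c/R_0$,
where $\psi'=Lw+c\psi$ as in Lemma~\ref{lem:airy}.

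Normalize $\psi(0)=1$. The equation $L\psi=0$ and identity \eqref{eq:lower} give
\[
L\psi'=i\psi,\qquad L\psi''=2i\psi',\qquad
B\psi'=-(\lambda_0+\kappa^2),\qquad B\psi''=-i .
\]
The proof of Lemma~\ref{lem:airy} shows that $B\psi'\ne0$. So we can take
\[
w=\frac{\psi''}{2i}-\frac{\psi'}{2(\lambda_0+\kappa^2)},\qquad
c=\frac{i}{2(\lambda_0+\kappa^2)},
\]
and we conclude that
\[
\lambda_h=iR_0+h^{2/3}\lambda_0+h\,(2k+1)\frac{e^{-i\pi/4}}{\sqrt{2R_0}}
+h^{4/3}\frac{i}{2R_0(\lambda_0+\kappa^2)}+\mathcal O(h^{5/3}).
\]
This agrees with the Neumann and Robin expansions of \cite[Sec.~8.1]{GH}, where
the tangential modes are numbered from $1$.

\end{document}
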